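# How much stalling proofreading needs to improve both speed and accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Errors that stall an assembly process can make proofreading a source of speed as well as fidelity. The known moment criterion for this is only sufficient, and at a small intrinsic error rate $\mu$ it typically demands stalls of order $\mu^{-1/2}$ elongation cycles. We give a necessary and sufficient condition for arbitrary waiting-time distributions, and show that stalls of order $\ln(1/\mu)$ cycles are enough. Our explicit threshold is the best possible one in terms of mean times. A second threshold includes the stall-time fluctuations, and is the best possible for its data whenever the attachment overhead takes at least a fraction $\mu$ of a cycle. The gain comes from memory in the excision clock. For a clock with $N$ Markov states, matching upper and lower bounds place the threshold at order $\mu^{-1/(N+1)}$.

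***Introduction.***— Kinetic proofreading raises fidelity by discarding intermediates and starting again [1,2]. Discarding costs time, but so does keeping an error that stalls the next step. Ravasio *et al.* showed that the second cost can dominate, so that selection for speed alone can favor error correction [3]. They also studied resets at a fixed deadline for several families of completion times [4].

Biswas and Mahadevan [5] treated arbitrary stall-time distributions with a renewal model. By expanding in a small constant excision rate, they found a criterion in terms of means and coefficients of variation. They noted that it is sufficient but not necessary.

Restart theory treats the two objectives separately. There are criteria for lowering the mean completion time [6–8], and for raising the probability of a chosen outcome [9], where the joint problem was suggested. Gamma-distributed restart times lead to conditions on higher moments, again for one objective at a time [10,11].

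Here we solve the joint problem for the replication model of Ref. [5]. We first characterize the distributions for which some excision protocol improves both quantities. We then find optimal criteria that need no moments beyond those of Ref. [5]. Finally, we determine how much of the gain a clock with $N$ states can deliver.

***Timed proofreading in replication.***— A subunit attaches after an overhead time of mean $\tau_{\rm on}\ge0$, and is wrong with probability $\mu\in(0,1)$. It becomes permanent after a time $T$. This is a stall time $T_s$ for a wrong subunit and a forward time $T_f$ for a right one. An independent clock, restarted at each attachment, excises the subunit if $T_{ex}\le T$. A *protocol* is a distribution of $T_{ex}$ on $[0,\infty]$, the same for both kinds of subunit.

The times $T_s,T_f\ge0$ have arbitrary distributions with finite means $\tau_s>\tau_f>0$. We write

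$$m=\mu\tau_s+(1-\mu)\tau_f,\qquad M=\tau_{\rm on}+m,\qquad \hat\tau_i=\frac{\langle T_i^2\rangle}{\tau_i}=\tau_i(1+CV_i^2).$$

Thus $M$ is the mean cycle time without proofreading. A protocol is *fast and accurate* if its mean time per subunit obeys $\langle T_{ec}\rangle<M$ and its error rate obeys $\mu_{ec}<\mu$. In this notation the sufficient condition of Ref. [5] is

$$\mu\tau_s\hat\tau_s+(1-\mu)\tau_f\hat\tau_f>2mM.\tag{1}$$

Suppose that $CV_f^2<1+2\tau_{\rm on}/\tau_f$, as for an exponential forward step with any positive overhead. At fixed $CV_s$, Eq. (1) then requires $\tau_s/\tau_f$ of order $\mu^{-1/2}$ as $\mu\to0$.

*Error and completion time*: Let $S(t)=\Pr(T\ge t)$, define $S_s$ and $S_f$ likewise, and set

$$G(t)=\int_t^\infty S(u)\,du,\qquad h=G-MS,\qquad d=S_s-S.\tag{2}$$

The renewal formulas of Ref. [5] can be written as (Sec. S1)

$$M-\langle T_{ec}\rangle=\frac{\langle h(T_{ex})\rangle}{P},\qquad \mu-\mu_{ec}=\frac{\mu\langle d(T_{ex})\rangle}{P},\tag{3}$$

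where $P=\Pr(T<T_{ex})$. Both numerators are linear in the protocol. As a result, **a fast and accurate protocol exists if and only if**

$$\sup_{t\ge0}\,[h(t)+\delta\,d(t)]>0\quad\text{for every }\delta\ge0.\tag{4}$$

When one exists, it can be chosen so that $T_{ex}$ takes at most two values (Sec. S1).

*How long must a stall be?*— Equation (4) needs the full distributions. To obtain moment criteria, let $\phi=\mu\tau_s/m$ be the share of the mean dwell time due to stalls. Let $\kappa>1$ be the unique solution of

$$\kappa e^{1-\kappa}=\phi.\tag{5}$$

Our main result is that **a fast and accurate protocol exists, whatever the shapes of the distributions, if**

$$\tau_s>\kappa M\tag{6}$$

**or**

$$\tau_s(1+CV_s^2)>\left(\kappa+\frac1\kappa\right)M.\tag{7}$$

Under Eq. (6), one deterministic excision time is enough. The proofs are in Secs. S2 and S3.

These conditions are optimal in the following sense (Sec. S4).

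1. For any $\mu,\tau_{\rm on},\tau_f,\tau_s$ that violate Eq. (6), there are distributions with these means that no protocol speeds up.
2. Let $\mu M\le\tau_{\rm on}$. For any $\mu,\tau_{\rm on},\tau_f,\tau_s,CV_s$ that violate both Eqs. (6) and (7), there are distributions with exactly these parameters that no protocol speeds up.

Equation (6) has the equivalent form

$$\frac{\tau_s}{M}>1+\Lambda,\qquad \Lambda=\max\left\{0,\ \ln\frac{m}{\mu M}\right\}.\tag{8}$$

As $\mu\to0$, the required stall time is therefore $(\tau_{\rm on}+\tau_f)\ln(1/\mu)$ to leading order. Equation (7) lowers it by a further factor $1+CV_s^2$.

The result also changes the strongly stalled limit, $\tau_s\to\infty$ at fixed $\mu$. There Eq. (1) reduces to $CV_s^2>2\mu-1$ [5]. In the same limit $\kappa\to1$ and $\tau_s/M\to1/\mu>1$, so Eq. (6) holds. No fluctuations are needed at any error rate.

***Proofreading with a finite clock.***— A molecular timer has finitely many states. We call a protocol an *$N$-state clock* if $T_{ex}$ is the absorption time of a continuous-time Markov chain with at most $N$ transient states. Its rates, its topology and its initial distribution on these states are arbitrary. Excision at a constant rate is the case $N=1$.

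A fast and accurate $N$-state clock exists whenever (Sec. S5)

$$\tau_s\hat\tau_s^{\,N-1}>N!\,mM^{N-1}\tag{9a}$$

and

$$\mu\tau_s\hat\tau_s^{\,N}+(1-\mu)\tau_f\hat\tau_f^{\,N}>(N+1)!\,mM^N.\tag{9b}$$

For $N=1$ these are $\tau_s>\tau_f$ and Eq. (1). The criterion of Ref. [5] is thus the first member of a hierarchy, and every member uses the same two moments.

Now suppose that only the means are known, and let $1\le N\le\Lambda$. A fast and accurate $N$-state clock is guaranteed if

$$\frac{\tau_s}{M}>y_N^+=\left[(N+1)!\,e^\Lambda\right]^{1/(N+1)}.\tag{10}$$

Conversely, if

$$\frac{\tau_s}{M}\le y_N^-=1+Ne^{(\Lambda-N)/(N+1)},\tag{11}$$

there are distributions with these means that *no* $N$-state clock speeds up (Sec. S6). The two bounds satisfy

$$\frac{y_N^+}{y_N^-}\le[e(N+1)]^{1/(N+1)}.\tag{12}$$

The right side is at most $\sqrt{2e}$ and tends to one as $N$ grows. At fixed $N$, the threshold therefore scales as $\mu^{-1/(N+1)}$. In particular, allowing a finite constant excision rate cannot improve the exponent $1/2$ of Eq. (1). A clock with $N=\lfloor\Lambda\rfloor$ states reaches the optimum, Eq. (8), to leading order.

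As an example, take $\mu=10^{-5}$, $\tau_{\rm on}=\tau_f$ and $CV_s=CV_f=1$. Substitution gives the smallest integer stalling factor that meets each condition.

| Condition | Excision | $\tau_s/\tau_f$ |
|---|---|---|
| Eq. (1), Ref. [5] | constant rate | 318 |
| Eq. (9), $N=2$ | two states | 80 |
| Eq. (9), $N=3$ | three states | 39 |
| Eq. (6) | fixed deadline | 24 |
| Eq. (7) | at most two deadlines | 13 |

The same scaling occurs for ordinary kinetics. Let $T_s$ and $T_f$ be finite mixtures of exponentials, with $S_s(t)>S_f(t)$ for $t>0$. Then a fast and accurate $N$-state clock exists *if and only if*

$$\langle T^{N+1}\rangle>(N+1)M\langle T^N\rangle.\tag{13}$$

This inequality is known to be sufficient for a speed-up [10,11]. Section S6 shows that it is also necessary, over all $N$-state networks. For single exponentials it reads

$$\mu\tau_s^N(\tau_s-M)>(1-\mu)\tau_f^N(M-\tau_f),$$

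which again gives a threshold of order $\mu^{-1/(N+1)}$ when $\tau_{\rm on}>0$.

***Discussion.***— How much stalling is needed depends strongly on the excision clock. A memoryless clock removes right subunits as readily at early times as it removes stalled ones later, so rare errors must stall for very long to repay the loss. Additional states suppress early excision. The threshold falls from $\mu^{-1/2}$ through $\mu^{-1/3},\mu^{-1/4},\dots$ to $\ln(1/\mu)$, and no protocol can guarantee more from the means. The reduction in error can be substantial (see End Matter).

Our converse moment statements concern the worst distributions consistent with the data. A particular system may benefit below these thresholds, and Eq. (4) decides whether it does. Equation (7) remains sufficient when $\mu M>\tau_{\rm on}$, but we do not claim that it is optimal there. We have not determined the optimal criterion when $CV_f$ is also prescribed, or the exact prefactor between Eqs. (10) and (11).

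## End Matter

***An explicit protocol with a finite gain.***— Choose $b>\tau_f$, and let $T_{ex}$ have density proportional to $e^{t/M}$ on $[0,b]$. Since $(e^{t/M}G)'=e^{t/M}h/M$,

$$\langle h(T_{ex})\rangle=\frac{e^{b/M}G(b)-m}{e^{b/M}-1}.$$

Jensen's inequality gives $G(b)\ge\mu(\tau_s-b)$. This one protocol therefore speeds up every process with the given means if

$$\mu(\tau_s-b)e^{b/M}>m.\tag{14}$$

Its distribution function is convex on $[0,b]$, so it is at most $t/b$. Hence $\Pr(T_{ex}\le T_f)\le\tau_f/b$, and

$$\frac{\mu_{ec}}{1-\mu_{ec}}\le\frac{\mu}{1-\mu}\cdot\frac{\Pr(T_s<b)}{1-\tau_f/b}.\tag{15}$$

Take $\mu=10^{-5}$, $\tau_{\rm on}=1$, and exponential waiting times with $\tau_f=1$ and $\tau_s=100$. Equation (13) fails for $N=1$, so no constant excision rate is fast and accurate. With $b=15$, however, the left side of Eq. (14) exceeds $1.5$, while $m<1.001$. The process becomes slightly faster, and by Eq. (15) the error odds fall more than sixfold.

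## Supplemental material

### S1. Derivation of condition (4)

The renewal formulas, Eqs. (2) and (4) of Ref. [5], are

$$\mu_{ec}=\frac{\mu\Pr(T_s<T_{ex})}{P},\qquad \langle T_{ec}\rangle=\frac{\tau_{\rm on}+\langle\min(T,T_{ex})\rangle}{P}.$$

Substituting $P=1-\langle S(T_{ex})\rangle$ and $\langle\min(T,t)\rangle=m-G(t)$ gives Eq. (3), with $h(\infty)=d(\infty)=0$. We also have

$$MP=\tau_{\rm on}+\langle\min(T,T_{ex})\rangle+\langle h(T_{ex})\rangle,$$

so $\langle h(T_{ex})\rangle>0$ implies $P>0$. A protocol is thus fast and accurate exactly when $h(T_{ex})$ and $d(T_{ex})$ both have positive mean. The condition $h(t)>0$ alone is the residual-lifetime criterion for sharp restart [8].

If $h+\delta d\le0$ everywhere for some $\delta\ge0$, the two means cannot both be positive. So Eq. (4) is necessary.

For sufficiency, let $C$ be the convex hull of the planar set $\{(h(t),d(t)):t\ge0\}$. Suppose that $C$ misses the open positive quadrant. Separating these convex sets gives $\alpha,\beta\ge0$, not both zero, with $\alpha h+\beta d\le0$ everywhere. Since $\int_0^\infty d(t)\,dt=\tau_s-m>0$, we must have $\alpha>0$. Then Eq. (4) fails at $\delta=\beta/\alpha$.

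Under Eq. (4), therefore, $C$ contains a point of the open quadrant. By Carathéodory's theorem, this point lies in a possibly degenerate triangle with vertices in the original set. Move it in the direction $(1,1)$ as far as the triangle allows. It stays in the quadrant and ends on an edge. That edge point defines a fast and accurate protocol with at most two values of $T_{ex}$.

### S2. Derivation of condition (6)

Put $y=\tau_s/M$. If $y\le1$, both Eqs. (6) and (8) fail. If $y>1$, then $\Lambda=\ln(y/\phi)>0$, and $y>1+\Lambda$ means $ye^{1-y}<\phi$. This is the same as $y>\kappa$, because $ye^{1-y}$ decreases for $y>1$. So the two forms are equivalent.

Assume that they hold, and suppose that no $t$ has both $h(t)>0$ and $d(t)>0$. Wherever $G(t)>0$, one of two cases applies:

- If $h\le0$, then $S_s/S\le1/S\le M/G$.
- If $d\le0$, then $S_s/S\le1\le M/G$.

In addition, $S_s/S\le1/\mu$ always. Using $dG=-S\,dt$, we find

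$$\tau_s=\int_0^\infty S_s\,dt\le\int_0^m\min\left\{\frac1\mu,\frac MG\right\}dG=M(1+\Lambda).$$

This contradicts Eq. (8). Hence some deterministic excision time is fast and accurate.

### S3. Derivation of condition (7)

Suppose that no protocol is fast and accurate. We show that $\hat\tau_s\le(\kappa+1/\kappa)M$.

*Comparison function*: By Eq. (4), there is a $\delta\ge0$ with $h+\delta d\le0$ everywhere. With $B=M+\delta$, this says that $BG'+G\le-\delta S_s$ almost everywhere. Let $g$ solve

$$Bg'+g=-\delta S_s,\qquad g(0)=m.$$

Then $e^{t/B}(G-g)$ is nonincreasing and vanishes at zero. With $L(t)=\int_t^\infty S_s(u)\,du$, we obtain

$$0\le\mu L\le G\le g\le me^{-t/B}.\tag{S1}$$

Let $t_*\le\infty$ be the first zero of $g$. By Eq. (S1), $L$ vanishes beyond $t_*$.

*Change of time*: On $[0,t_*)$ define $x=\ln(m/g)$, so that

$$B\frac{dx}{dt}=1+\frac{\delta S_s}{g}.\tag{S2}$$

The right side is at least one and is locally bounded. Thus $t\mapsto x$ is an increasing, locally bi-Lipschitz map onto $[0,\infty)$. Regarded as a function of $x$, $L$ satisfies

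$$-\frac{dL}{dx}=\frac{B}{1/S_s+\delta/g},$$

with the value zero where $S_s=0$. Both $S_s$ and $g$ are nonincreasing, so the right side is nonincreasing. Hence $L$ is convex in $x$, whatever the value of $\delta$.

At $x=0$ we have $L=\tau_s$. Equation (S1) gives $L\le(m/\mu)e^{-x}$, and by Eq. (5) this bound equals $\tau_s/\kappa$ at $x=\kappa-1$. We bound $L$ by its chord before that point and by the exponential after it:

$$\int_0^\infty L\,dx\le\frac{\kappa-1}{2}\left(\tau_s+\frac{\tau_s}{\kappa}\right)+\frac{\tau_s}{\kappa}=\frac{\tau_s}{2}\left(\kappa+\frac1\kappa\right).\tag{S3}$$

*Return to physical time*: Let $z=L/g$, which lies in $[0,1/\mu]$. Since $dL/g=dz-z\,dx$, Eq. (S2) becomes

$$dt=M\,dx+\delta\,[(1-z)\,dx+dz].$$

Integration by parts, with $g=me^{-x}$, gives

$$\int gz\,dz=-\frac{\tau_s^2}{2m}+\frac12\int_0^\infty gz^2\,dx.$$

Therefore

$$\frac{\langle T_s^2\rangle}{2}=\int_0^{t_*}L\,dt=M\int_0^\infty L\,dx+\delta\left[\int_0^\infty g\left(z-\frac{z^2}{2}\right)dx-\frac{\tau_s^2}{2m}\right].$$

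We have $z-z^2/2\le1/2$ and $\int_0^\infty g\,dx=m$. The bracket is thus at most $(m^2-\tau_s^2)/(2m)<0$. Equation (S3) now yields $\langle T_s^2\rangle\le\tau_sM(\kappa+1/\kappa)$, as claimed.

### S4. Optimality of conditions (6) and (7)

We specify an example by a variable $T$ of mean $m$ and an event $W$ ("wrong") with $\Pr(W)=\mu$ and $\langle T\mid W\rangle=\tau_s$. The forward time then has mean $\tau_f$ automatically. By Eq. (3), no protocol gives a speed-up if $h\le0$ everywhere. Note that $h(0)=-\tau_{\rm on}\le0$ always.

Let $X$ have $\Pr(X\ge t)=(m/M)e^{-t/M}$ for $t>0$, with the remaining mass $\tau_{\rm on}/M$ at zero. It has mean $m$, and $h(t)=0$ for $t>0$. Assume that $\tau_s\le\kappa M$.

*Deterministic stalls*: If $\tau_s\le M$, let $T=\tau_s$ with probability $m/\tau_s\in(\mu,1)$, and $T=0$ otherwise. Then $h=S(t)(\tau_s-t-M)\le0$ for $t>0$.

If $\tau_s>M$, put $b=\tau_s-M$. Let $T=X$ when $X\le b$, and $T=\tau_s$ when $X>b$. Collapsing an exponential tail onto its mean in this way is a standard extremal construction in reliability theory (cf. [12]). It preserves the mean. It gives $h=0$ on $(0,b]$ and $h=S(t)(b-t)\le0$ afterwards. The atom at $\tau_s$ has mass $\mu e^{1+\Lambda-y}\ge\mu$.

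In either case, take $W$ to be a part of the atom at $\tau_s$ of probability $\mu$. This proves statement 1, with $CV_s=0$.

*Broadest stalls*: Now let $\mu M\le\tau_{\rm on}$ and $T=X$. The event $X>(\kappa-1)M$ has probability

$$u=\frac mM e^{1-\kappa}=\frac{\mu\tau_s}{\kappa M}\le\mu.$$

Let $W$ consist of this event and a part of the atom at zero of probability $\mu-u$. The atom is large enough because $\tau_{\rm on}/M\ge\mu$. Then

$$\mu\langle T_s\rangle=u\kappa M=\mu\tau_s,\qquad \mu\langle T_s^2\rangle=u(\kappa^2+1)M^2,$$

so $\hat\tau_s=(\kappa+1/\kappa)M$.

Mixtures of the two examples have the same means and still satisfy $h\le0$. They realize every $\hat\tau_s$ between $\tau_s$ and $(\kappa+1/\kappa)M$. This proves statement 2.

### S5. Derivation of conditions (9) and (10)

Jensen's inequality for the size-biased distribution of $T_i$ gives

$$\langle T_i^j\rangle\ge\tau_i\hat\tau_i^{\,j-1},\qquad j=1,2,\dots,\quad i=s,f.\tag{S4}$$

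The $\hat\tau_i$ enter the argument only through this bound. They may therefore be replaced by smaller positive numbers, which also covers infinite variances.

By Eqs. (9b) and (S4), $\langle T^{N+1}\rangle>(N+1)!\,mM^N$. So there is a smallest $j\in\{1,\dots,N\}$ with

$$\langle T^{j+1}\rangle>(j+1)M\langle T^j\rangle.\tag{S5}$$

Minimality gives $\langle T^j\rangle\le j!\,mM^{j-1}<\infty$.

Consider the sequence

$$a_n=\frac{\tau_s\hat\tau_s^{\,n-1}}{n!\,mM^{n-1}}.$$

It is log-concave, because $a_{n+1}/a_n$ decreases with $n$. We have $a_1=\tau_s/m>1$, and $a_N>1$ by Eq. (9a). Hence $a_j>1$, and so

$$\langle T_s^j\rangle>j!\,mM^{j-1}\ge\langle T^j\rangle.\tag{S6}$$

As in Refs. [10,11], take a clock of $j$ consecutive steps of small rate $k$. Its density is $k^jt^{j-1}e^{-kt}/(j-1)!$. Apply monotone convergence separately to $G$, $S$ and $S_s$. As $k\to0$,

$$\frac{\langle h(T_{ex})\rangle}{k^j}\to\frac{\langle T^{j+1}\rangle}{(j+1)!}-\frac{M\langle T^j\rangle}{j!},\qquad \frac{\langle d(T_{ex})\rangle}{k^j}\to\frac{\langle T_s^j\rangle-\langle T^j\rangle}{j!}.\tag{S7}$$

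Both limits are positive, possibly infinite, by Eqs. (S5) and (S6). This clock is therefore fast and accurate for small $k$.

For Eq. (10), replace $\hat\tau_i$ by $\tau_i$. Equation (10) says that $\mu\tau_s^{N+1}>(N+1)!\,mM^N$. This gives Eq. (9b) and $a_{N+1}>1$. Log-concavity then gives Eq. (9a).

### S6. Derivation of conditions (11)–(13)

We use the steepest-increase theorem of O'Cinneide and Yao [13]: *if $q$ is the absorption-time density of a continuous-time Markov chain with $N$ transient states, then $q(t)/t^{N-1}$ is nonincreasing on $t>0$.* The same conclusion follows for fewer states. Define

$$\Phi(b)=\int_0^b t^{N-1}h(t)\,dt.$$

For $v>0$, the set where $q(t)/t^{N-1}>v$ is an interval from $0$ to some $b_v$, possibly empty. Since $h$ is bounded, Fubini's theorem gives $\langle h(T_{ex})\rangle=\int_0^\infty\Phi(b_v)\,dv$. Consequently,

$$\Phi\le0\ \text{everywhere}\quad\Longrightarrow\quad\text{no }N\text{-state clock gives a speed-up}.\tag{S8}$$

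*Condition (11)*: Choose units with $M=1$, so that $\tau_s=y$ and $m=\mu e^\Lambda$. If $y\le1+\Lambda$, Sec. S4 supplies the example. So assume that $1+\Lambda<y\le y_N^-$. This forces $\Lambda>N$ and $y>N+1$.

Put $p=me^{-N}=\mu e^{\Lambda-N}>\mu$, and define $t_1$ by

$$p(N+1-t_1)=\mu(y-t_1).\tag{S9}$$

Since $y>N+1$, we have $t_1<N+1$. Equation (11) and Bernoulli's inequality give

$$y-N\le1+N\left(e^{(\Lambda-N)/(N+1)}-1\right)\le e^{\Lambda-N}=p/\mu,$$

so $t_1\ge N$.

Define $T$ by the survival function below, with $S=0$ beyond $y$. The last two columns follow from Eq. (S9).

| Range of $t$ | $S$ | $G$ | $h$ |
|---|---|---|---|
| $(0,N]$ | $me^{-t}$ | $me^{-t}$ | $0$ |
| $(N,t_1]$ | $p$ | $p(N+1-t)$ | $p(N-t)$ |
| $(t_1,y]$ | $\mu$ | $\mu(y-t)$ | $\mu(y-1-t)$ |

The mean is $G(0)=m$. Taking $W$ to be the atom at $y$, which has mass $\mu$, gives the prescribed $\tau_s$ and $\tau_f$.

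If $y-1\le t_1$, then $h\le0$ and we are done. Otherwise $h$ is positive only on $(t_1,y-1)$, so $\Phi\le\max\{0,\Phi(y-1)\}$. Direct integration gives

$$N(N+1)\Phi(y-1)=\mu(y-1)^{N+1}-pN^{N+1}-N(p-\mu)t_1^{N+1}+(N+1)t_1^N\,[pN-\mu(y-1)].$$

By Eq. (S9), the last bracket equals $(p-\mu)(t_1-1)$. Hence

$$N(N+1)\Phi(y-1)=\left[\mu(y-1)^{N+1}-pN^{N+1}\right]-(p-\mu)\,t_1^N(N+1-t_1).$$

The bracket is nonpositive by Eq. (11), and the subtracted term is positive. So $\Phi\le0$, and Eq. (S8) applies.

*Bound (12)*: Stirling's bound $N!\le eN^{N+1/2}e^{-N}$ gives

$$\left(\frac{y_N^+}{y_N^-}\right)^{N+1}\le\frac{(N+1)!\,e^N}{N^{N+1}}\le e(N+1).$$

*Condition (13)*: Here $S(t)=\sum_iw_ie^{-t/\theta_i}$ with $w_i,\theta_i>0$. The ratio $G/S$ is the average of $\theta_i$ under weights proportional to $w_ie^{-t/\theta_i}$. Its derivative is minus the covariance of $\theta_i$ and $1/\theta_i$ under those weights, which is nonnegative.

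Therefore $h=S\,(G/S-M)$ changes sign at most once, from negative to positive. It follows that $\Phi\le\max\{0,\Phi(\infty)\}$, where

$$\Phi(\infty)=\frac{\langle T^{N+1}\rangle-(N+1)M\langle T^N\rangle}{N(N+1)}.$$

If Eq. (13) fails, Eq. (S8) excludes every $N$-state clock. If it holds, Eq. (S7) with $j=N$ gives a clock that speeds up the process. That clock also lowers the error, because $d=(1-\mu)(S_s-S_f)>0$ for $t>0$.
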